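# Pati–Salam ground states in minimal SO(10): A sharp threshold for radiative symmetry breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

The scalar potential of a grand unified theory decides which subgroup survives the first breaking step. For classically scale-invariant SO(10) with scalars $\mathbf{16}_H\oplus\mathbf{45}_H$, Held, Kwapisz and Sartore concluded from a numerical scan that Pati–Salam-type vacua are never the deepest ones.

We treat this question analytically, at leading order in the loop expansion and over all directions of the adjoint field. For the $\mathbf{45}_H$ alone, we prove that the ground state always has symmetry $SU(5)\times U(1)$ or $SO(8)\times U(1)$. With the $\mathbf{16}_H$, this exclusion holds only below a critical portal coupling, which we determine exactly. Above it, $SU(4)_C\times SU(2)_L\times U(1)_R$ is the unique ground state on an open set of couplings. For a small singlet portal, the critical value is $\lambda_9\approx0.380\,g^2$. The left–right symmetric vacuum can be the ground state as well.

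The same criterion makes the Standard Model singlet in the $\mathbf{16}_H$ superheavy in every Pati–Salam-type ground state. Above the threshold, the breaking chain is thus obstructed at its second step and not at its first.

## 1 Introduction

Gauge unification in non-supersymmetric SO(10) favours an intermediate symmetry such as $4_C2_L1_R$ or $3_C2_L2_R1_{B-L}$. We call these two groups Pati–Salam-type. Both are little groups of the adjoint. A generic renormalisable tree-level potential for the adjoint nevertheless selects $SU(5)\times U(1)$ or $SO(8)\times U(1)$ [1].

Bertolini, Di Luzio and Malinský [2] showed that loops can turn the Pati–Salam-type stationary points into local minima. They also argued that these minima can be absolute, by comparing configurations that preserve the Standard Model (SM) and neglecting logarithms. Local stability has since been studied in detail for models with a $\mathbf{126}_H$ [3–5]. Higher-dimensional operators offer another route to these vacua [6].

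Held, Kwapisz and Sartore [7] pointed out that vacua which do not contain the SM must enter the comparison. They scanned Planck-scale initial conditions of the scale-invariant $\mathbf{45}_H$ and $\mathbf{16}_H\oplus\mathbf{45}_H$ models over a list of vacuum configurations. They found no Pati–Salam-type ground state and concluded that such minima are never the deepest. They noted the tree-level degeneracy at $\lambda_2=0$ as a possible exception, but their scan showed none.

Here we replace the scan by a criterion. It proves the exclusion for the first model. For the second model it locates the exact coupling at which the exclusion fails. The mechanism is a competition between two loops: gauge bosons disfavour the $4_C2_L1_R$ direction, while the spinor favours it when its portal coupling $\lambda_9$ is positive.

Sec. 2 states the criterion. Sec. 3 sets up the global minimisation, and Sec. 4 gives the bounds on the two loops. Sec. 5 proves the criterion and draws its consequences. Sec. 6 discusses scope and open questions. The inequalities are proved in Apps. A–C. Readers who want only the result can go from Sec. 2 to Sec. 6.

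## 2 The criterion: When is a Pati–Salam vacuum the deepest one?

We use the couplings and normalisations of [7]. A gauge transformation brings the adjoint into the Cartan subalgebra, with canonically normalised components $\omega_i=\varphi\,a_i$, where $i=1,\dots,5$ and $|a|=1$. Let $y_i=a_i^2$, and let $e_j$ be the elementary symmetric polynomials in the $y_i$. Then $e_1=1$ and $0\le e_2\le 2/5$.

*Direction $k$*, written $a^{(k)}$, has $k$ of the $y_i$ equal to $1/k$ and the others zero. For a function $H(a)$ we write $H_k=H(a^{(k)})$.

| $k$ | unbroken group | $e_2$ | $e_3$ | $e_4$ | $e_5$ |
|---|---|---|---|---|---|
| 1 | $SO(8)\times U(1)$ | 0 | 0 | 0 | 0 |
| 2 | $4_C2_L1_R$ | 1/4 | 0 | 0 | 0 |
| 3 | $3_C2_L2_R1_{B-L}$ | 1/3 | 1/27 | 0 | 0 |
| 4 | $SU(4)\times U(1)^2$ | 3/8 | 1/16 | 1/256 | 0 |
| 5 | $SU(5)\times U(1)$ | 2/5 | 2/25 | 1/125 | 1/3125 |

The tree-level potential is

$$V^{(0)}=\Big(\lambda_1+\frac{\lambda_2}{4}+\lambda_2e_2\Big)\varphi^4+\varphi^2\sum_{w=1}^{16} m(v_w)\,|\chi_w|^2+V_\chi,\qquad m(v)=4\lambda_8+\lambda_9v .$$

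Here $V_\chi$ is the quartic self-interaction of the spinor $\chi$, which we take to be positive. The $v_w$ are the 16 numbers $(a_1\pm a_2\pm a_3\pm a_4\pm a_5)^2\in[0,5]$, and $\langle\cdot\rangle$ denotes the average over them. The vector bosons have squared masses $g^2\varphi^2u/2$. Each of the 20 numbers $u=(a_i\pm a_j)^2\in[0,2]$ occurs twice.

Radiative breaking occurs along a flat direction of a non-negative tree-level potential [8, 9]. At $\chi=0$ the potential is affine in $e_2$, and directions 2 and 3 lie in the interior of the range of $e_2$. They can therefore be flat only if $\lambda_1=\lambda_2=0$ at leading order. Non-negativity at order $|\chi|^2$ then requires

$$\lambda_8\ge0,\qquad 4\lambda_8+5\lambda_9\ge0 .\tag{2.1}$$

The relevant regime thus has $g^2$ and the spinor couplings of order $\delta\ll1$, with $\lambda_{1,2}=O(\delta^2)$. In the interior of (2.1), the $O(\delta)$ potential forces $\chi=0$. The vacuum is then selected by the $O(\delta^2)$ potential. It consists of the adjoint tree term and the Coleman–Weinberg terms of the vectors and the spinor. Adjoint loops are of higher order. With $f(x)=x^2\log x$ and $\kappa=\frac32g^4$, it reads

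$$64\pi^2V=\varphi^4\Big(A+A'e_2+F+B\log\frac{\varphi^2}{\mu^2}\Big),\tag{2.2}$$

$$F=\kappa\sum_u f(u)+32\big\langle f(m(v))\big\rangle,\qquad B=\kappa\sum_uu^2+32\langle m(v)^2\rangle=B_1+B'e_2,$$

$$B_1=12g^4+32(4\lambda_8+\lambda_9)^2,\qquad B'=128\lambda_9^2-6g^4 .$$

Up to terms that depend only on $g,\lambda_8,\lambda_9$, we have $A=64\pi^2(\lambda_1+\lambda_2/4)$ and $A'=64\pi^2\lambda_2$. As a check on normalisations, $B_1/2$ and $B'/2$ are the one-loop $\beta$-function coefficients of $\lambda_1+\lambda_2/4$ and $\lambda_2$ given in [7], at $\lambda_{1,2}=0$. The RG-improved potential used there [10] agrees with (2.2) to this order. Throughout, a *ground state* is a global minimum of (2.2).

Define

$$[H]=H_2-\tfrac38H_1-\tfrac58H_5 ,$$

which vanishes when $H$ is affine in $e_2$. The criterion is the sign of

$$\mathcal C=[F]+J,\qquad J=-\tfrac12[B\log B].\tag{2.3}$$

With $\gamma=\log(625/128)=1.58572\ldots$, one has explicitly

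$$[F]=\kappa\gamma+16f(m(0))+16f(m(2))-12f(m(1))-\tfrac54\Big(f(m(5))+5f(m(\tfrac95))+10f(m(\tfrac15))\Big).$$

**Theorem.** *Let $g\neq0$ and assume (2.1).*

*(a) If $\mathcal C>0$, then for all $\lambda_1,\lambda_2$ every ground state has symmetry $SO(8)\times U(1)$ or $SU(5)\times U(1)$.*

*(b) If $\mathcal C<0$, then on a non-empty open set of $(\lambda_1,\lambda_2)$ the ground state is unique up to gauge transformations and has symmetry $4_C2_L1_R$.*

*(c) If $\lambda_9\le0$, then $\mathcal C>0$. For $\lambda_9>0$ and fixed $r=4\lambda_8/\lambda_9$, the quantity $\mathcal C$ decreases strictly with $\lambda_9$. It vanishes at a single value $\lambda_9=\zeta(r)\,g^2$, and $\zeta(r)>0.373$. At this value, directions 1, 2 and 5 are degenerate ground states for suitable $\lambda_1,\lambda_2$.*

Solving $\mathcal C=0$ gives $\zeta(0)\approx0.380$ and $\zeta(1)\approx0.517$. The pure $\mathbf{45}_H$ model is the case $\lambda_8=\lambda_9=0$ of (2.2).

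## 3 Methodology: Radial minimisation, orbit space, and interpolation

### 3.1 Radial minimisation

Set $\hat F=F-\frac12B\log B$, so that $\mathcal C=[\hat F]$.

**Lemma 1.** *There is a continuous surjective function $t(\lambda_1,\lambda_2)\in\mathbb R$ such that the ground-state directions are exactly the minimisers of $\hat F+te_2$ on the unit sphere.*

*Proof.* Since $B>0$, the minimum of (2.2) along a ray is

$$64\pi^2V=-\tfrac12\mu^4B\,e^{-1-2U/B},\qquad U=A+A'e_2+F .$$

The maximum of $Be^{-1-2U/B}$ over the sphere equals $h$ if and only if

$$\hat F+A+A'e_2+\tfrac12B(1+\log h)\ge0$$

with equality somewhere. Equality holds precisely in the ground-state directions. Put $t=A'+\frac12B'(1+\log h)$, which is continuous in $(A,A')$. Conversely, for any $t$ and any $h>0$ this relation fixes $A'$, and $A$ can be chosen so that the minimum of the left-hand side is zero. ∎

Terms affine in $e_2$ only shift $t$. We write $\simeq$ for equality up to such terms.

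### 3.2 Orbit space

Introduce the weights

$$\tau_1=1-4e_2+\tfrac{15}2e_3,\qquad \tau_2=4e_2-20e_3,\qquad \tau_5=\tfrac{25}2e_3 ,$$

and set $\Delta H=H-\tau_1H_1-\tau_2H_2-\tau_5H_5$. The operator $\Delta$ annihilates $1$, $e_2$ and $e_3$. It maps $e_2^2,\ e_2e_3,\ e_4,\ e_5$ to $-N_1,-N_2,-N_3,-N_4$, where

$$N_1=\frac{e_2+3e_3}4-e_2^2,\quad N_2=e_3\Big(\frac25-e_2\Big),\quad N_3=\frac{e_3}{10}-e_4,\quad N_4=\frac{e_3}{250}-e_5 .$$

The *chord* of $H$ is the affine function of $e_2$ that agrees with $H$ in directions 1 and 5. Since $\tau_5+\frac58\tau_2=\frac52e_2$,

$$H-\operatorname{chord}H=\Delta H+[H]\,\tau_2 .\tag{3.1}$$

We also need the tent function $\theta=\min\{4e_2,\frac{20}3(\frac25-e_2)\}$. It equals 1 in direction 2 and vanishes only in directions 1 and 5.

**Lemma 2** (App. A). *The vector $(e_2,\dots,e_5)$ lies in the convex hull of its values in the five directions. All $N_i$ are non-negative. So is $\tau_2$, which vanishes only in directions 1 and 5. Moreover,*

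$$N_4\le\tfrac8{75}N_3,\qquad \tau_2\le\theta+40N_3,\qquad e_3\ge\tfrac49\big(e_2-\tfrac14\big),\tag{3.2}$$

$$N_2\le4N_3,\qquad N_2\le\tfrac15N_1+\tfrac32N_3 .\tag{3.3}$$

### 3.3 Polynomial lower bounds

We bound the logarithms from below by Hermite interpolation polynomials. This device is borrowed from energy minimisation on spheres [11].

Let $f_r(v)=f(v+r)$ with $r\ge0$. The representation

$$f(x)=\int_0^\infty\Big(\frac{x^2}{1+s}-x+s-\frac{s^2}{s+x}\Big)ds$$

gives the divided differences of order $n\ge3$ at non-negative nodes:

$$f_r[x_0,\dots,x_n]=(-1)^{n+1}\int_r^\infty\frac{(s-r)^2\,ds}{\prod_i(s+x_i)} .\tag{3.4}$$

This fixes the sign of every interpolation error below. If $\bar x$ is the mean of four nodes, the AM–GM inequality also gives

$$f_r[x_0,\dots,x_3]\ge\frac1{3(r+\bar x)} .\tag{3.5}$$

## 4 The model: Gauge and spinor loops

Binomial expansion and Newton's identities give the moments of the vector spectrum:

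$$\begin{aligned}
&\textstyle\sum u=8,\qquad \sum u^2=8-4e_2,\qquad \sum u^3=8+6e_2-66e_3,\\
&\textstyle\sum u^4=8+24e_2-304e_3+44e_2^2+472e_4,\\
&\textstyle\sum u^5=8+50e_2-890e_3+190e_2^2-10e_2e_3+2150e_4-2510e_5 .
\end{aligned}\tag{4.1}$$

For the spinor, expand $\langle\cosh(z\sqrt v)\rangle=\prod_i\cosh(za_i)$. With $\xi=v-1$,

$$\begin{aligned}
&\langle\xi\rangle=0,\qquad\langle\xi^2\rangle=4e_2,\qquad\langle\xi^3\rangle=48e_3,\\
&\langle\xi^4\rangle=16e_2^2+64e_3+1088e_4,\\
&\langle\xi^5\rangle=640e_2e_3+3840e_4+39680e_5 .
\end{aligned}\tag{4.2}$$

The non-zero values in the five directions are as follows, with multiplicities in parentheses.

| $k$ | $u$ | $v$ |
|---|---|---|
| 1 | 1 (8) | 1 (16) |
| 2 | 2 (1), 1/2 (12) | 2 (8) |
| 3 | 4/3 (3), 1/3 (12) | 3 (4), 1/3 (12) |
| 4 | 1 (6), 1/4 (8) | 4 (2), 1 (8) |
| 5 | 4/5 (10) | 5 (1), 9/5 (5), 1/5 (10) |

Define $G=\sum_uf(u)$ and $S=\langle f_r(v)\rangle$. The table gives $[G]=\gamma$. Put $D=-[S]$. For $\lambda_9>0$,

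$$F\simeq\kappa G+32\lambda_9^2S,\qquad [F]=\kappa\gamma-32\lambda_9^2D .\tag{4.3}$$

The next two lemmas control all other field directions in terms of one non-negative function,

$$M=6.89N_1+51N_3+366N_4 .$$

**Lemma 3** (App. B). *On the whole sphere, $\Delta G\ge M+6.6N_3$.*

**Lemma 4** (App. C). *For every $r\ge0$ and on the whole sphere, $\Delta S\ge-\frac47DM$. Furthermore,*

$$\frac4{5(r+2)}\le D\le0.5323 .$$

## 5 Results

### 5.1 Ground states of the $\mathbf{45}_H$ model

The function $-\frac12B\log B$ is concave in $e_2$. Its excess $j$ over its chord therefore satisfies

$$j\ge J\theta\ge0 .\tag{5.1}$$

For $F=\kappa G$, Eq. (3.1) and Lemma 3 give

$$\hat F-\operatorname{chord}\hat F\ge\kappa\gamma\,\tau_2 .\tag{5.2}$$

The right-hand side is positive except in directions 1 and 5. For every $t$, the affine function $\operatorname{chord}\hat F+te_2$ attains its minimum in one of those two directions. By Lemma 1, no other direction can be a ground state.

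### 5.2 Ground states of the $\mathbf{16}_H\oplus\mathbf{45}_H$ model

We prove the Theorem in five steps. In Steps 2–5, $\lambda_9>0$ and $r$ is fixed.

**Step 1: $\lambda_9\le0$.** For $\lambda_9=0$ the spinor term is constant. For $\lambda_9<0$ let $\rho=4\lambda_8/|\lambda_9|\ge5$. Up to a quadratic polynomial in $v$,

$$f(m(v))=-\lambda_9^2\sum_{n\ge3}\frac{2\,v^n}{n(n-1)(n-2)\,\rho^{\,n-2}} .$$

The product formula for $\cosh$ gives

$$\prod_i\cosh(za_i)=\prod_{l\ge0}\ \sum_{j=0}^5e_j\Big(\frac{4z^2}{(2l+1)^2\pi^2}\Big)^j .$$

Hence $\langle v^n\rangle$ is a polynomial in $e_2,\dots,e_5$ with non-negative coefficients.

By Lemma 2, $e_3\le e_2/5$, $e_4\le e_2/50$ and $e_5\le e_2/1250$, with equality in directions 1 and 5. So $\langle v^n\rangle$ is bounded above by a convex function of $e_2$ that is exact at both endpoints. It therefore lies below its chord, and the spinor term lies above its chord. Thus (5.2) still holds. This proves (a) for $\lambda_9\le0$. Evaluating (5.2) in direction 2 gives $\mathcal C>0$.

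**Step 2: the spinor loop alone.** Set $g=0$ and $x=e_2-\frac14$, so that $|x|\le\frac14$.

Interpolate $f_r$ by a cubic at the nodes $0,2,2,5$. By (3.4), this cubic is a lower bound on $[0,5]$, and it is exact in direction 2. By (3.5), its leading coefficient is at least $1/(3(r+\frac94))$. Also, $-\frac12B\log B$ lies below its tangent at $x=0$ by at most $B'^2x^2/(4B_1)$. For a suitable $t_0$ we therefore have

$$\hat F-\hat F_2+t_0x\ \ge\ \frac{512\lambda_9^2}{r+9/4}\Big(e_3-\frac29x\Big)-\frac{128\lambda_9^2}{(1+r)^2}x^2\ \ge\ \frac{18\lambda_9^2}{1+r}|x| .\tag{5.3}$$

The last step uses $e_3-\frac29x\ge\frac29|x|$, which follows from $e_3\ge0$ and (3.2).

At $x=0$ the middle expression vanishes only if $e_3=0$, that is, only in direction 2. Direction 2 is thus the unique minimiser for an open interval of $t$. In particular, $\mathcal C<0$ at $g=0$.

**Step 3: monotonicity.** Split $\lambda_9^2=q_a+q_b$ with $q_a,q_b>0$. Let $\hat F^a,B^a$ belong to the couplings $(g,\sqrt{q_a})$, and $\hat F^b,B^b$ to $(0,\sqrt{q_b})$. Then $B=B^a+B^b$ and

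$$\hat F\simeq\hat F^a+\hat F^b+E(e_2),\qquad 2E''=\frac{(B^{a\prime})^2}{B^a}+\frac{(B^{b\prime})^2}{B^b}-\frac{B'^2}{B}\ge0,\tag{5.4}$$

by the Cauchy–Schwarz inequality. Convexity gives $[E]\le0$, and Step 2 gives $[\hat F^b]<0$. Hence $\mathcal C$ decreases strictly with $\lambda_9$.

**Step 4: locating the zero.** As $\lambda_9\to0$ we have $\mathcal C>0$. We show that $\mathcal C<0$ when $32\lambda_9^2D=1.1\,\kappa\gamma$. There $[F]=-0.1\kappa\gamma<-0.237g^4$.

The error formula for linear interpolation gives

$$J\le\frac3{320}\,\frac{B'^2}{\min B}.\tag{5.5}$$

It suffices to prove $B'^2/\min B\le25g^4$, since then $J<0.235g^4$.

If $B'\le0$, the ratio is at most $36g^4/9.6$. If $B'>0$, put $q=\lambda_9^2/g^4$. The ratio is then

$$\frac{(128q-6)^2}{12+32q(1+r)^2}\,g^4,$$

which increases with $q$. Lemma 4 gives $q\le0.103(r+2)$. At that value of $q$,

$$25\big(12+32q(1+r)^2\big)-(128q-6)^2\ge82r^3+155r^2-126r+49>0,$$

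because the quadratic part has negative discriminant.

So $\mathcal C$ has exactly one zero $\lambda_9=\zeta g^2$. Using $J\ge0$ for the lower bound, it satisfies

$$\kappa\gamma\le32\lambda_9^2D<1.1\,\kappa\gamma .$$

With $D\le0.5323$ this gives $\zeta>0.373$.

**Step 5: the global minimum.** Suppose first that $32\lambda_9^2D\le1.1\kappa\gamma$, which covers all $\lambda_9\le\zeta g^2$. Since $1.1\gamma<\frac74$, Lemmas 3 and 4 give $\Delta F\ge6.6\kappa N_3$. By (3.1) and (5.1),

$$\hat F-\operatorname{chord}\hat F\ge6.6\kappa N_3+[F]\,\tau_2+J\theta .$$

If $[F]>0$, this is positive except in directions 1 and 5. If $[F]\le0$, we use $\tau_2\le\theta+40N_3$ and $40\,|[F]|\le4\kappa\gamma<6.6\kappa$ to obtain

$$\hat F-\operatorname{chord}\hat F\ge\mathcal C\,\theta ,\tag{5.6}$$

with equality in directions 1, 2 and 5. For $\mathcal C>0$, part (a) now follows as in Sec. 5.1. For $\mathcal C=0$, Eq. (5.6) gives the triple degeneracy and completes part (c).

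Finally let $\lambda_9>\zeta g^2$, and apply (5.4) with $q_a=\zeta^2g^4$. After adding a suitable multiple of $e_2$, each of the three terms is minimised in direction 2. This holds for $\hat F^a$ by (5.6), for $E$ by convexity, and for $\hat F^b$ by Step 2. For $\hat F^b$ the minimiser is unique and the admissible multiples fill an open interval. Lemma 1 gives part (b). ∎

**Example.** Take $g=\frac12$, $\lambda_9=\frac18$ and $\lambda_8=\frac1{160}$. Then $[F]\approx-1.207g^4$, and (5.5) gives $J<0.27g^4$. Hence $\mathcal C<0$, and a $4_C2_L1_R$ ground state exists.

Comparison with directions 1 and 5 limits the interval of $t$ to a length of at most $\frac{32}3|\mathcal C|$. At fixed vacuum energy, the range of $\lambda_2$ is therefore at most $|\mathcal C|/6\pi^2$, about $10^{-3}$ in this example. A random scan can easily miss so thin a region. It also lies among the nearly degenerate vacua which, as reported in [7], tend to fail the perturbativity cut imposed there.

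### 5.3 The left–right symmetric vacuum

**Proposition.** *Fix a sufficiently large $r$ and then a sufficiently large $\lambda_9/g^2$. Each of directions 3 and 4 is then the unique ground state on a non-empty open set of $(\lambda_1,\lambda_2)$.*

*Proof.* Let $k=3$ or $4$. In direction $k$, both $u$ and $v$ take two non-zero values. Interpolate $f$ and $f_r$ by quartics with a simple node at 0 and double nodes at those values. By (3.4), these quartics are lower bounds with negative leading coefficients.

By (4.1) and (4.2), the resulting lower bound on $\hat F$ is concave in $(e_2,e_3,e_4)$. It is exact in direction $k$. By Lemma 2, it suffices to show that this bound plus $te_2$ is strictly smaller in direction $k$ than in the other four directions.

At $g=0$ and large $r$, Eq. (3.4) shows that the cubic coefficient is $1/(3r)+O(r^{-2})$ and the quartic coefficient is $O(r^{-2})$. Also $B'^2/B=O(\lambda_9^2r^{-2})$. Up to affine terms the bound is therefore

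$$\frac{512\lambda_9^2}{r}\big(e_3+O(1/r)\big).$$

The five points $(e_2,e_3)$ lie on the strictly convex parabola $e_3=e_2(4e_2-1)/3$. For large $r$, the four strict inequalities thus hold on an open interval of $t$. By continuity they persist for small $g^2/\lambda_9$. ∎

### 5.4 The second breaking step

**Corollary.** *In every Pati–Salam-type ground state, the SM singlet in the $\mathbf{16}_H$ has squared mass greater than $0.74\,g^2\varphi^2$.*

*Proof.* By the Theorem, such a ground state requires $\lambda_9>0.373g^2$. For $\omega=(\omega_R,\omega_R,\omega_B,\omega_B,\omega_B)$, the singlet has $v=(3\omega_B\pm2\omega_R)^2/\varphi^2$. This equals 2 in direction 2 and 3 in direction 3. Since $\lambda_8\ge0$, its squared mass is at least $2\lambda_9\varphi^2$. ∎

No vector boson has squared mass above $g^2\varphi^2$. The singlet therefore decouples at the unification scale. It is not available to reduce the rank at a much lower intermediate scale.

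## 6 Discussion

### 6.1 Summary of the main results

The exclusion of Pati–Salam-type ground states found in [7] is a theorem for the $\mathbf{45}_H$ model. In the $\mathbf{16}_H\oplus\mathbf{45}_H$ model it holds for $\mathcal C>0$ and fails for $\mathcal C\le0$. Both statements cover every direction of the adjoint.

The conclusion of [7] that this model has no complete Pati–Salam chain survives, but above the threshold it needs a different reason. The portal coupling that makes the first step possible also makes the field required for the second step superheavy.

### 6.2 Towards Planck-scale initial conditions

In Lemma 1 the depth $h$ is free, so the new ground states exist at any breaking scale. Raising the renormalisation scale from $\mu$ to $M_{\rm Pl}$ adds the positive amount $B\log(M_{\rm Pl}^2/\mu^2)/64\pi^2$ to the adjoint quartic in every direction. The tree-level potential is therefore stable at $M_{\rm Pl}$ once that scale lies sufficiently far above the heavy masses.

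Over a fixed range of scales, the other couplings change by a relative amount $O(\delta)$. At sufficiently weak coupling, the new ground states thus satisfy the stability, perturbativity and admissibility conditions (I.a)–(I.c) of [7].

Our proofs concern the leading-order potential (2.2). Higher loops are expected to shift the threshold and the allowed range of $\lambda_2$ by relative amounts of order $\delta$. We have not computed these shifts. Nor have we tested the two-loop perturbativity cut of [7] at $g(M_{\rm Pl})=0.425$.

### 6.3 Outlook

The exact threshold for the left–right vacuum remains open, since Sec. 5.3 proves only existence. We have also not treated metastable vacua or dimensionful couplings.

The most relevant extension is to $\mathbf{10}_H\oplus\mathbf{45}_H\oplus\mathbf{126}_H$. Lemma 3 applies there unchanged when only the adjoint has a vacuum expectation value. At the order considered here, a Pati–Salam-type ground state in that model must therefore also come from scalar loops that outweigh the gauge contribution.

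## A Inequalities on orbit space

Any function affine in $e_2,\dots,e_5$ attains its minimum in one of the five directions. This principle is classical; see [12, 13].

To prove it, choose a minimiser with the fewest non-zero $y_i$. At fixed $y_i+y_j$, the function is affine in $y_iy_j$. If two non-zero entries differ, their product can be both raised and lowered, so its coefficient vanishes. One entry can then be moved to zero without changing the value, which is a contradiction.

The convex-hull statement of Lemma 2 follows. So do $N_3,N_4\ge0$ and (3.2), by inspection of the table in Sec. 2, treating the two branches of $\theta$ separately. The inequality $N_2\ge0$ is immediate. Further,

$$N_1=\tfrac14\sum_{i<j}y_iy_j(y_i-y_j)^2,\qquad \tau_2=\tfrac43\sum_{i<j}(y_i-y_j)^2(1-y_i-y_j).$$

These identities give both signs and the zeros of $\tau_2$.

Newton's inequalities [14] imply $e_2e_3\ge4e_4$ and $e_3^2\ge2e_2e_4$. The first is equivalent to $N_2\le4N_3$. The other inequality in (3.3) follows from the second, together with $e_3\le e_2/5$ and the identity

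$$e_2N_2=e_3N_1+\tfrac32e_2N_3-\tfrac34(e_3^2-2e_2e_4).$$

This proves Lemma 2. ∎

For later use, define $\sigma=\sum_i(y_i-\frac15)^2=\frac45-2e_2$. Then

$$\tau_5\,\sigma=25N_2,\qquad 0\le\tau_5\le1 .\tag{A.1}$$

## B The gauge loop

For $z\in\{1,\frac45\}$, let $P_z=\alpha_zu^5-\beta_zu^4+\dots$ interpolate $f$ at $0,\frac12,\frac12,z,z,2$. By (3.4), $f\ge P_z$ on $[0,2]$. From (4.1),

$$\Delta\sum_uP_z=(44\beta_z-190\alpha_z)N_1+10\alpha_zN_2+(472\beta_z-2150\alpha_z)N_3+2510\alpha_zN_4 .$$

The divided differences of $u\log u$ give $\alpha_z$ and $\beta_z$. The last four columns below are the coefficients of the $N_i$, rounded down.

| $z$ | $\alpha_z$ | $\beta_z$ | $N_1$ | $N_2$ | $N_3$ | $N_4$ |
|---|---|---|---|---|---|---|
| 1 | 0.110772 | 0.650083 | 7.55 | 1.10 | 68.6 | 278 |
| 4/5 | 0.145984 | 0.787140 | 6.89 | 1.45 | 57.6 | 366 |

The polynomial $P_1$ is exact in directions 1 and 2. Its error in direction 5 is $10(f-P_1)(\frac45)\approx0.00281$. The polynomial $P_{4/5}$ is exact in directions 2 and 5. Its error in direction 1 is $8(f-P_{4/5})(1)\approx0.00758$.

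**Case 1: $\sigma\ge\frac1{10}$.** By (A.1), $\tau_5\le250N_2$. Hence

$$\Delta G\ge\Delta\sum_uP_1-0.75N_2\ge7.55N_1+68.6N_3+278N_4 .$$

By (3.2), $11N_3\ge103N_4$. The right-hand side is therefore at least $6.89N_1+57.6N_3+366N_4$.

**Case 2: $\sigma\le\frac1{10}$.** Now $e_2\ge\frac7{20}$, and $N_1\ge0$ gives $e_3\ge\frac7{150}$. Using $e_3\le e_2/5$,

$$\tau_1\le1-\tfrac52e_2=\frac{5N_2}{2e_3}\le54N_2 .$$

Hence

$$\Delta G\ge\Delta\sum_uP_{4/5}-0.44N_2\ge6.89N_1+57.6N_3+366N_4 .$$

In both cases $\Delta G\ge M+6.6N_3$, which is Lemma 3. ∎

## C The spinor loop

### C.1 Interpolation and constants

On $s>0$ define the positive measure

$$d\nu_r=\frac{(s-r)_+^2\,ds}{s(s+1)^2(s+2)^2(s+5)} ,$$

and set

$$c=\int d\nu_r,\quad b=\int(s+2)\,d\nu_r,\quad d=\int(s+1)(s+2)\,d\nu_r,\quad K(v)=\int\frac{d\nu_r}{s+v}.$$

Newton's interpolation formula at the nodes $0,1,2,5,1,2$, together with (3.4), gives

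$$f_r(v)=\text{quadratic}+(\xi^3-\xi)\big(d+(4-\xi)(b-c\xi)\big)+R(v),\tag{C.1}$$

$$R(v)=v(v-1)^2(v-2)^2(5-v)K(v)\ge0 .$$

The average $\langle R\rangle$ vanishes in directions 1 and 2. In direction 5 it equals

$$\varepsilon=1.24416\,K(\tfrac15)+0.04608\,K(\tfrac95).$$

Evaluating (C.1) in directions 1, 2 and 5 yields

$$D=2.4\,d+0.36\,b+0.576\,c+0.625\,\varepsilon .\tag{C.2}$$

At $r=0$ all these constants are, up to sign, divided differences of $v\log v$. Their rounded values are

$$d=0.208501,\qquad b=0.0444483,\qquad c=0.0116644,\qquad D=0.532234,$$

$$K(\tfrac15)=0.011572,\quad -K'(\tfrac15)=0.018533,\quad K(\tfrac95)=0.003912,\quad K(5)=0.0018255 .$$

The density $d\nu_r/d\nu_0=(1-r/s)_+^2$ is at most 1, so $D\le0.5323$. Since $d=f_r[0,1,2,5]$, Eqs. (3.5) and (C.2) give $D\ge4/(5(r+2))$.

This density is also non-decreasing in $s$. Chebyshev's integral inequality [14] then shows that $\int h_1d\nu_r/\int h_2d\nu_r$ is at most its value at $r=0$ whenever $h_2>0$ and $h_1/h_2$ is decreasing. Thus, for all $r\ge0$,

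$$\begin{gathered}
b\ge3.81c,\quad d\ge17.87c,\quad D\ge44.8c,\quad \varepsilon\le1.26c,\quad K(5)\le0.157c,\\
K(\tfrac15)\le6.35K(5),\quad -K'(\tfrac15)\le10.2K(5),\quad K(\tfrac95)\le2.2K(5).
\end{gathered}\tag{C.3}$$

### C.2 The remainder near the $SU(5)\times U(1)$ direction

We claim that

$$\langle R\rangle\ge\varepsilon-38\,c\,\sigma .\tag{C.4}$$

For $\sigma\ge\frac1{30}$ the right-hand side is negative by (C.3), so assume $\sigma\le\frac1{30}$.

We may take all $a_i\ge0$. From $|y_i-\frac15|\le\sqrt{4\sigma/5}$ we get $a_i\ge0.1915$. Write $a=\alpha a^{(5)}+\eta$ with $\sum_i\eta_i=0$, and put $n=|\eta|^2=1-\alpha^2$. Then

$$n\le\sum_i\frac{(y_i-1/5)^2}{(a_i+1/\sqrt5)^2}\le2.46\,\sigma\le0.082,\qquad \alpha\ge0.958,\qquad 1-\alpha\le0.511\,n .$$

The sixteen values $v=X^2$ fall into three groups:

$$X=\sqrt5\,\alpha,\qquad X=\frac{\alpha}{\sqrt5}-2(\eta_i+\eta_j)\quad(i<j),\qquad X=\frac{3\alpha}{\sqrt5}-2\eta_i .$$

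A bar denotes the mean within a group. We write $R=\int R_s\,d\nu_r$, where $R_s$ is $R$ with $K(v)$ replaced by $1/(s+v)$.

**The single value.** Here $v=5(1-n)\ge4.59$. Its contribution to $\langle R\rangle$ is at least

$$\tfrac5{16}(4.59)(3.59)^2(2.59)^2\,nK(5)\ge124\,nK(5).$$

**The ten values.** Put $z=\sqrt5X$. Since $|\eta_i+\eta_j|\le\sqrt{6n/5}$, we have $z>-1$. Direct averaging gives

$$\bar z=\alpha,\qquad \overline{z^3-z}=17\alpha n-4\sqrt5\sum_i\eta_i^3\le17n+4\sqrt5\,n^{3/2}\le19.6\,n .$$

On $[0,1]$, the function $\sqrt{R_s/v}$ is the product of $1-v$, $(2-v)\sqrt{5-v}$ and $(s+v)^{-1/2}$. These factors are non-negative, decreasing and convex, so the product is convex. Its tangent at $v=\frac15$ gives

$$\sqrt{R_s(v)/R_s(\tfrac15)}\ \ge\ z-\tfrac12\Lambda(z^3-z),\qquad \Lambda=\frac{55}{72}+\frac1{5s+1},$$

for $0\le z\le\sqrt5$. For $-1<z<0$ and for $z>\sqrt5$ the right-hand side is negative, so the inequality still holds.

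Now use $w^2\ge2w-1$ and average:

$$\overline{R_s}/R_s(\tfrac15)\ \ge\ 1-\Big(16+\frac{3.92}{s+1/5}\Big)n .$$

Integrate over $s$ and use (C.3). This group falls short of its value in direction 5 by at most

$$1.24416\,\big(16K(\tfrac15)-3.92K'(\tfrac15)\big)\,n\le177\,nK(5).$$

**The five values.** Since $|\eta_i|\le\sqrt{4n/5}$, we have $0.77\le X\le1.855$. Put $x=v-\frac95$. Then $\bar x=-n$ and

$$\overline{x^2}\le\Big(1.855+\frac3{\sqrt5}\Big)^2\Big(\frac45n+\frac95(1-\alpha)^2\Big)\le8.6\,n .$$

Write $R_s(v)/R_s(\frac95)=Y^2/Z$ with $Y=1-3.75x-6.25x^2$. Here $Z$ is $(v+s)/(v(5-v))$, normalised to 1 at $x=0$. By partial fractions, $Z$ is a convex combination of

$$\frac{1.8}v=1-\frac x{1.8}+\frac{x^2}{1.8v}\qquad\text{and}\qquad\frac{3.2}{5-v}=1+\frac x{3.2}+\frac{x^2}{3.2(5-v)} .$$

In the present range, $Z\le1+\vartheta x+x^2$ for some $\vartheta=\vartheta(s)$ with $|\vartheta|\le\frac59$. Hence

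$$Y^2/Z\ge2Y-Z\ge1-(7.5+\vartheta)x-13.5x^2 ,$$

whose mean is at least $1-117n$. This group falls short by at most

$$0.04608\cdot117\,nK(\tfrac95)\le12\,nK(5).$$

Adding the three groups gives

$$\langle R\rangle\ge\varepsilon-65\,nK(5)\ge\varepsilon-26\,c\,\sigma,$$

which proves (C.4).

### C.3 Proof of Lemma 4

The bounds on $D$ were shown in App. C.1. From $\langle R\rangle\ge0$, (A.1) and (C.4),

$$\Delta\langle R\rangle=\langle R\rangle-\tau_5\varepsilon\ge\tau_5\big(\langle R\rangle-\varepsilon\big)\ge-950\,cN_2 .$$

The polynomial in (C.1) has leading terms $c\xi^5-(b+4c)\xi^4$. By (4.2), it contributes

$$(16b+64c)N_1-640cN_2+(1088b+512c)N_3-39680cN_4$$

to $\Delta S$. With $b\ge3.81c$ we obtain

$$\frac{\Delta S}c+25.6\,M\ \ge\ 300N_1-1590N_2+5962N_3-30311N_4 .$$

By (3.2) and (3.3),

$$30311N_4\le3234N_3,\qquad 1500N_2\le300N_1+2250N_3,\qquad 90N_2\le360N_3 .$$

The right-hand side is therefore at least $118N_3\ge0$. Finally, $D\ge44.8c$ gives

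$$\Delta S\ge-25.6\,cM\ge-\tfrac47DM .\qquad∎$$
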